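\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{lemma*}{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\numberwithin{equation}{subsection}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\la{\lambda}
\def\ep{\epsilon}
\let\on=\operatorname

\title[Absolute continuity of roots]
{Absolute continuity of the roots of polynomials via Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every continuous root of a smooth curve of monic complex polynomials is locally absolutely continuous. This theorem is due to Rainer for generic curves and to Parusi\'nski and Rainer in general. Our proof uses Rolle's theorem to count how often the real part of a root takes a given value, and then integrates over the values. It needs no genericity, no desingularization, and no induction on the degree $n$, and it works for coefficients of class $C^{n^2+1}$.
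\end{abstract}

\maketitle

\section{Introduction}

Let $I \subseteq \R$ be an interval and let
\[
P(t)(z) = z^n + \sum_{j=1}^n (-1)^j a_j(t) z^{n-j}, \quad t \in I,
\]
be a curve of polynomials with smooth coefficients $a_j : I \to \C$. By a \emph{continuous root} of $P$ we mean a continuous function $\la : I \to \C$ with $P(t)(\la(t)) = 0$ for all $t$. The $n$ roots of $P$ can always be parameterized by such functions \cite[II \S5]{Kato76}, and one asks how much regularity they inherit from the coefficients.

If all roots are real, then continuous roots are locally Lipschitz, by Bronshtein's theorem \cite{Bronshtein79}. The example $z^2-t$ shows that this fails for complex roots, and absolute continuity is the natural substitute. It was first obtained in cases where the roots are given by radicals; see Colombini, Jannelli, and Spagnolo \cite{CJS83}, Spagnolo \cite{Spagnolo99}, and, for the sharp result on radicals, Ghisi and Gobbino \cite{GG13}.

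For arbitrary degree, Rainer \cite[Theorem 3.3]{Rainer09} proved that every continuous parameterization of the roots is locally absolutely continuous if $P$ is $C^\infty$ and \emph{generic}, i.e., if roots with infinite order of contact at a point agree near that point. His proof alternates splittings of $P$, rescalings, and substitutions $t \mapsto \pm t^N$ until the roots become smooth. Genericity ensures that this algorithm terminates. Parusi\'nski and Rainer \cite{PR16} removed the genericity assumption by means of resolution of singularities and \cite{GG13}. Colombini, Orr\`u, and Pernazza \cite{COP17} gave another proof, for coefficients of class $C^{(n^2)!}$. The optimal result was obtained in \cite{PR18} by a delicate induction on the degree: if the $a_j$ are $C^{n-1,1}$, then continuous roots belong to $W^{1,p}_{\on{loc}}$ for all $1 \le p < n/(n-1)$. See \cite{PRsurvey} for a survey.

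In this note we prove local absolute continuity for all $C^{n^2+1}$ curves, generic or not (theorem \ref{main}), without examining how the roots meet. The real part $u$ of a root satisfies a real monic equation $Q(t,u(t))=0$ of degree $n^2$. By Rolle's theorem, the number of times that $u$ takes the value $y$ is at most a constant multiple of
\[
1+\int |Q(t,y)|^{-1/k}\,dt,
\]
if the coefficients are $C^k$. Since $Q$ is monic in $y$, this expression is locally integrable in $y$ as soon as $k>n^2$. So $u$ has locally bounded variation, and the implicit function theorem rules out a singular part.

Section \ref{pre} contains two lemmas on functions of one real variable, and the theorem is proved in section \ref{AC}. None of the results mentioned above is used.

The individual tools are classical. That a function with $k$ nearby zeros must be small is the principle behind de la Vall\'ee Poussin's disconjugacy criterion \cite{VP29}. Yomdin \cite{Yomdin84, Yomdin85} used related ideas to bound the complexity of level sets of smooth mappings. Lemma \ref{Banach} goes back to Banach \cite{Banach25}. The passage from $P$ to $Q$ is standard elimination theory, and we believe that a reduction of this kind also underlies \cite{COP17}. What appears to be new is their combination, through the integral above, in the regularity problem for roots.

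\section{Preliminaries} \label{pre}

In this section $I$ is a compact interval. We write $|A|$ for the Lebesgue measure of a set $A \subseteq \R$ and $\# A \in \N \cup \{\infty\}$ for the number of its elements. Negative powers of $0$ are understood to be $\infty$.

\subsection{Counting zeros} \label{zeros}

The following estimate is the key to the proof.

\begin{lemma*}
Let $k \ge 2$ and $M>0$. If $f : I \to \R$ is of class $C^k$ and $|f^{(k)}| \le M$, then
\[
\# f^{-1}(0) \le k + k M^{1/k} \int_I |f(t)|^{-1/k}\,dt.
\]
\end{lemma*}

\begin{demo}{Proof}
Let $J \subseteq I$ be an interval which contains $k$ distinct zeros of $f$. By Rolle's theorem, each of $f,f',\ldots,f^{(k-1)}$ vanishes somewhere in $J$. Integrating $k$ times, each time from such a zero, we get $|f| \le M |J|^k$ on $J$. Hence
\[
1 \le M^{1/k} \int_J |f(t)|^{-1/k}\,dt.
\]
If $f$ has at least $k\ell$ zeros, where $\ell \in \N$, then there are $\ell$ disjoint intervals $J$ of this kind, so that $\ell \le M^{1/k} \int_I |f(t)|^{-1/k}\,dt$. The assertion follows.
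\qed\end{demo}

\subsection{A criterion for absolute continuity} \label{Banach}

Recall that $u$ is \emph{absolutely continuous} on $I$ if $\sum_i |u(\beta_i)-u(\alpha_i)|$ tends to $0$ with $\sum_i (\beta_i-\alpha_i)$, uniformly over all finite families of disjoint intervals $(\alpha_i,\beta_i) \subseteq I$. The next lemma is a form of the Banach--Zarecki theorem. We include its short proof.

\begin{lemma*}
A continuous function $u : I \to \R$ is absolutely continuous if it has the following two properties:
\begin{enumerate}
\item There is an integrable $g : \R \to [0,\infty]$ with $\# u^{-1}(y) \le g(y)$ for all $y$.
\item $u$ maps null sets to null sets.
\end{enumerate}
\end{lemma*}

\begin{demo}{Proof}
Otherwise there are $\ep>0$ and, for each $\nu \in \N$, a finite union $A_\nu \subseteq I$ of disjoint intervals $(\alpha_i,\beta_i)$ with $|A_\nu| \le 2^{-\nu}$ and $\sum_i |u(\beta_i)-u(\alpha_i)| \ge \ep$. Let $h_\nu$ be the sum of the characteristic functions of the image intervals $u((\alpha_i,\beta_i))$. Then $\int h_\nu \ge \ep$ and $0 \le h_\nu \le g$.

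The points which lie in infinitely many $A_\nu$ form a null set $A$. By (1) and (2), for almost every $y$ the fiber $u^{-1}(y)$ is finite and does not meet $A$. For such $y$ we have $h_\nu(y)=0$ if $\nu$ is large. Dominated convergence gives $\int h_\nu \to 0$, a contradiction.
\qed\end{demo}

\section{Absolute continuity of the roots} \label{AC}

\begin{proposition} \label{real}
Let $I \subseteq \R$ be a compact interval, let $m \ge 1$, and let
\[
Q(t,y) = y^m + \sum_{j=1}^m b_j(t) y^{m-j}
\]
have coefficients $b_j : I \to \R$ of class $C^{m+1}$. Then every continuous function $u : I \to \R$ which satisfies $Q(t,u(t))=0$ on $I$ is absolutely continuous.
\end{proposition}

Note that the other roots of $Q(t,\cdot)$ need not be real.

\begin{demo}{Proof}
We check the two conditions of lemma \ref{Banach}.

$(1)$ Put $k=m+1$. Choose $r,M>0$ such that $|u| \le r$ on $I$ and $|\partial_t^k Q| \le M$ on $I \times [-r,r]$. Every point of $u^{-1}(y)$ is a zero of $Q(\cdot,y)$. So lemma \ref{zeros} gives
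\[
\# u^{-1}(y) \le g(y) := k + k M^{1/k} \int_I |Q(t,y)|^{-1/k}\,dt \quad \text{for } |y| \le r.
\]
For $|y|>r$ the fiber is empty and we set $g(y)=0$.

Fix $t$, and let $c_1,\ldots,c_m$ be the real parts of the complex roots of $Q(t,\cdot)$. Since $Q$ is monic, $|Q(t,y)| \ge \min_j |y-c_j|^m$ for real $y$. Therefore
\[
\int_{-r}^r |Q(t,y)|^{-1/k}\,dy
\le \sum_{j=1}^m \int_{-r}^r |y-c_j|^{-m/k}\,dy
\le m \int_{-r}^r |y|^{-m/k}\,dy = 2mk\,r^{1/k}.
\]
This bound does not depend on $t$. By Tonelli's theorem, $g$ is measurable and
\begin{equation} \label{bound}
\int_\R g(y)\,dy \le 2kr + 2mk^2\,|I|\,(Mr)^{1/k} < \infty.
\end{equation}

$(2)$ For $1 \le j \le m$, let $T_j$ be the set of interior points $t$ of $I$ at which $u(t)$ is a root of $Q(t,\cdot)$ of multiplicity exactly $j$. Then $F=\partial_y^{j-1}Q$ satisfies
\[
F(t,u(t)) = 0 \ne \partial_y F(t,u(t)) \quad \text{for all } t \in T_j.
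\]
Let $t_0 \in T_j$. By the implicit function theorem, the zero set of $F$ near $(t_0,u(t_0))$ is the graph of a $C^1$ function $\varphi$. Since $u$ is continuous, $u=\varphi$ on $T_j \cap U$ for some open interval $U \ni t_0$. Countably many such intervals cover $T_j$. Thus the interior of $I$ is a countable union of sets on each of which $u$ is the restriction of a $C^1$ function. As $C^1$ functions map null sets to null sets, so does $u$.
\qed\end{demo}

\begin{theorem} \label{main}
Let $I \subseteq \R$ be any interval, and suppose that the coefficients $a_j : I \to \C$ of
\[
P(t)(z) = z^n + \sum_{j=1}^n (-1)^j a_j(t) z^{n-j}
\]
are of class $C^{n^2+1}$. Then every continuous root $\la : I \to \C$ of $P$ is locally absolutely continuous.
\end{theorem}

\begin{demo}{Proof}
We may assume that $I$ is compact. For $t \in I$, let $z_1,\ldots,z_n$ be the roots of $P(t)$, listed with multiplicity in any order, and put
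\[
Q(t,y) = \prod_{p,q=1}^n \Big(y-\frac{z_p+\bar z_q}{2}\Big).
\]
This is a monic polynomial of degree $n^2$ in $y$. Its coefficients are real, because conjugation exchanges the factors with indices $(p,q)$ and $(q,p)$. They are symmetric in $z_1,\ldots,z_n$ and, separately, in $\bar z_1,\ldots,\bar z_n$. Hence they are universal polynomials in the $a_j(t)$ and $\overline{a_j(t)}$, and so they are of class $C^{n^2+1}$ in $t$.

The factors with $p=q$ show that $Q(t,\on{Re}\la(t))=0$. By proposition \ref{real}, $\on{Re}\la$ is absolutely continuous. The same holds for $\on{Im}\la = \on{Re}(-i\la)$, since $-i\la$ is a continuous root of the curve of polynomials obtained by replacing $a_j$ with $(-i)^j a_j$.
\qed\end{demo}

Applying the theorem to each component, we obtain \cite[Theorem 3.3]{Rainer09} without its genericity assumption.

\begin{corollary}
If $(\la_1,\ldots,\la_n) : I \to \C^n$ is continuous and parameterizes the roots of a $C^\infty$ curve of monic complex polynomials, then it is locally absolutely continuous. \qed
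\end{corollary}

\begin{remark}
The proof also gives a uniform bound. For any partition of $I$, the function $h$ formed as in the proof of lemma \ref{Banach} satisfies $h \le g$. So the total variation of $u$ in proposition \ref{real} is at most the right-hand side of \eqref{bound}. In theorem \ref{main}, for compact $I$, we may take $r = 1+\max_j \sup_I |a_j|$, by Cauchy's bound for the roots. It follows that $\int_I |\la'(t)|\,dt$ is bounded in terms of $n$, $|I|$, and the $C^{n^2+1}$ norms of the $a_j$ alone.

The argument does not reach the optimal hypothesis $C^{n-1,1}$ or the higher integrability of $\la'$ established in \cite{PR18}. It bypasses, and does not reprove, the smooth parameterization of the roots after a power substitution \cite[Proposition 3.2]{Rainer09}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Banach25}
S.~Banach, \emph{Sur les lignes rectifiables et les surfaces dont l'aire est finie}, Fund. Math. \textbf{7} (1925), 225--236.

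\bibitem{Bronshtein79}
M.~D. Bronshtein, \emph{Smoothness of roots of polynomials depending on parameters}, Sibirsk. Mat. Zh. \textbf{20} (1979), 493--501.

\bibitem{CJS83}
F.~Colombini, E.~Jannelli, and S.~Spagnolo, \emph{Well-posedness in the Gevrey classes of the Cauchy problem for a nonstrictly hyperbolic equation with coefficients depending on time}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{10} (1983), 291--312.

\bibitem{COP17}
F.~Colombini, N.~Orr\`u, and L.~Pernazza, \emph{On the regularity of the roots of a polynomial depending on one real parameter}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{28} (2017), 747--775.

\bibitem{GG13}
M.~Ghisi and M.~Gobbino, \emph{Higher order Glaeser inequalities and optimal regularity of roots of real functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 1001--1021.

\bibitem{Kato76}
T.~Kato, \emph{Perturbation theory for linear operators}, second ed., Springer-Verlag, Berlin, 1976.

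\bibitem{PR16}
A.~Parusi\'nski and A.~Rainer, \emph{Regularity of roots of polynomials}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 481--517.

\bibitem{PR18}
A.~Parusi\'nski and A.~Rainer, \emph{Optimal Sobolev regularity of roots of polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 1343--1387.

\bibitem{PRsurvey}
A.~Parusi\'nski and A.~Rainer, \emph{Perturbation theory of polynomials and linear operators}, arXiv:2308.01299.

\bibitem{Rainer09}
A.~Rainer, \emph{Perturbation of complex polynomials and normal operators}, Math. Nachr. \textbf{282} (2009), 1623--1636.

\bibitem{Spagnolo99}
S.~Spagnolo, \emph{On the absolute continuity of the roots of some algebraic equations}, Ann. Univ. Ferrara Sez. VII (N.S.) \textbf{45} (1999), suppl., 327--337.

\bibitem{VP29}
Ch.~de~la Vall\'ee Poussin, \emph{Sur l'\'equation diff\'erentielle lin\'eaire du second ordre. D\'etermination d'une int\'egrale par deux valeurs assign\'ees. Extension aux \'equations d'ordre $n$}, J. Math. Pures Appl. (9) \textbf{8} (1929), 125--144.

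\bibitem{Yomdin84}
Y.~Yomdin, \emph{The set of zeroes of an ``almost polynomial'' function}, Proc. Amer. Math. Soc. \textbf{90} (1984), 538--542.

\bibitem{Yomdin85}
Y.~Yomdin, \emph{Global bounds for the Betti numbers of regular fibers of differentiable mappings}, Topology \textbf{24} (1985), 145--152.

\end{thebibliography}

\end{document}
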